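\documentclass{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\qb}[2]{\genfrac{[}{]}{0pt}{}{#1}{#2}}

\begin{document}

\title[Polynomial Capparelli identities]{A Short Proof of the Polynomial Capparelli Identities of Berkovich and Uncu}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Berkovich and Uncu found three polynomial identities that imply Capparelli's partition theorems, and proved them with computer-generated recurrences. We give a short proof by hand. After the substitution $q\mapsto 1/q$, the generating functions of the first two identities are special cases of a single quadratic transformation, which follows from one telescoping sum. The third identity follows from the second by the $q$-Pascal rule.
\end{abstract}


\maketitle

\section{Introduction and background}\label{Sec_intro}

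A partition of $n$ is a way of writing $n$ as an unordered sum of positive integers, its parts. As in \cite{Andrews_book}, we write
\[
(a;q)_n:=\prod_{i=0}^{n-1}(1-aq^i),\qquad (a_1,\dots,a_r;q)_n:=(a_1;q)_n\cdots(a_r;q)_n,
\]
and, for integers $A$ and $B$,
\[
\qb{A}{B}_q:=\begin{cases}\dfrac{(q;q)_A}{(q;q)_B(q;q)_{A-B}},&\text{if }0\leq B\leq A,\\[1ex] 0,&\text{otherwise.}\end{cases}
\]
We need four textbook properties of these polynomials \cite[\S3.3]{Andrews_book}. For $M\geq0$, the two forms of the $q$-binomial theorem are
\begin{equation}\label{qbin}
\sum_{m\geq0}q^{\binom m2}\qb{M}{m}_q t^m=(-t;q)_M,\qquad
\sum_{n\geq0}\qb{M+n}{n}_q t^n=\frac1{(t;q)_{M+1}}.
\end{equation}
For all integers $A$ and $B$, the reflection rule and the $q$-Pascal rule are
\begin{align}
\label{reflect}\qb{A}{B}_{1/q}&=q^{-B(A-B)}\qb{A}{B}_q,\\
\label{pascal}\qb{A}{B}_q&=q^B\qb{A-1}{B}_q+\qb{A-1}{B-1}_q+\delta_{A,0}\delta_{B,0},
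\end{align}
where $\delta$ is the Kronecker delta.

The following theorem was conjectured by Capparelli \cite{Capparelli_thesis}. Andrews \cite{Andrews_Capparelli} settled the case $i=1$, and proofs of both cases are due to Alladi, Andrews and Gordon \cite{AAG}, Tamba and Xie \cite{Tamba_Xie}, and Capparelli \cite{Capparelli_proof}.

\begin{theorem}[Capparelli's partition theorems]\label{THM_Cap}
Let $i\in\{1,2\}$. The partitions of $n$ into distinct parts $\not\equiv\pm i\pmod 6$ are equinumerous with the partitions of $n$ with no part equal to $i$, in which consecutive parts differ by at least $2$, and by at least $4$ unless their sum is divisible by $3$.
\end{theorem}

Put
\begin{equation}\label{Q}
Q(m,n):=2m^2+6mn+6n^2=\frac{m^2+3(m+2n)^2}{2}.
\end{equation}
Kanade and Russell \cite{Kanade_Russell} and Kur\c{s}ung\"oz \cite{Kursungoz} expressed the generating functions for the difference conditions as double series. By their work, the case $i=1$ of Theorem~\ref{THM_Cap} is equivalent to
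\begin{equation}\label{Cap1}
\sum_{m,n\geq0}\frac{q^{Q(m,n)}}{(q;q)_m(q^3;q^3)_n}=(-q^2,-q^4;q^6)_\infty(-q^3;q^3)_\infty,
\end{equation}
and the case $i=2$ is equivalent to each of
\begin{align}
\label{Cap2}\sum_{m,n\geq0}\frac{q^{Q(m,n)}(q^{m+3n}+q^{3m+6n+1})}{(q;q)_m(q^3;q^3)_n}&=(-q,-q^5;q^6)_\infty(-q^3;q^3)_\infty,\\
\label{Cap3}\sum_{m,n\geq0}\frac{q^{Q(m,n)}(q^{m}+q^{4m+6n+1})}{(q;q)_m(q^3;q^3)_n}&=(-q,-q^5;q^6)_\infty(-q^3;q^3)_\infty.
\end{align}
Our purpose is to give a short proof of the following finite forms of \eqref{Cap1}--\eqref{Cap3}, which make up the main theorem of \cite{BU}.

\begin{theorem}[Berkovich, Uncu 2019]\label{THM_Main}
Let $N$ be a non-negative integer, and write $k:=N-2n-m$ in each double sum. Then
\begin{equation}\label{Fin1}
\sum_{m,n\geq0}q^{Q(m,n)}\qb{3k}{m}_q\qb{2k+n}{n}_{q^3}
=\sum_{l=0}^Nq^{3\binom{N-2l}2}\qb{N}{2l}_{q^3}(-q^2,-q^4;q^6)_l,
\end{equation}
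\begin{equation}\label{Fin2}
\begin{split}
&\sum_{m,n\geq0}q^{Q(m,n)+m+3n}\qb{3k+2}{m}_q\qb{2k+n+1}{n}_{q^3}\\
&\qquad+\sum_{m,n\geq0}q^{Q(m,n)+3m+6n+1}\qb{3k}{m}_q\qb{2k+n}{n}_{q^3}\\
&\quad=\sum_{l=0}^Nq^{3\binom{N-2l}2}\qb{N+1}{2l+1}_{q^3}(-q;q^6)_{l+1}(-q^5;q^6)_l,
\end{split}
\end{equation}
\begin{equation}\label{Fin3}
\begin{split}
&\sum_{m,n\geq0}q^{Q(m,n)+m}\qb{3k+2}{m}_q\qb{2k+n+2}{n}_{q^3}\\
&\qquad+\sum_{m,n\geq0}q^{Q(m,n)+4m+6n+1}\qb{3k-1}{m}_q\qb{2k+n}{n}_{q^3}\\
&\qquad+\chi(N)\,q^{Q(0,N/2)+3N+1}\\
&\quad=\sum_{l=0}^Nq^{3\binom{N-2l}2}\qb{N+1}{2l+1}_{q^3}(-q;q^6)_{l+1}(-q^5;q^6)_l,
\end{split}
\end{equation}
where $\chi(N)=1$ for even $N$ and $\chi(N)=0$ for odd $N$.
\end{theorem}

The proof in \cite[\S\S2--3]{BU} uses computer-generated recurrences of order four for the five summands on the left. Two of these need inhomogeneous corrections. The recurrences are summed and compared with those of the right-hand sides, which come from \cite{AAG} and from the $q$-Zeilberger algorithm. A second argument \cite[\S4]{BU} identifies the left-hand sides with generating functions for bounded Capparelli partitions by moving parts, and it still relies on the evaluation of those generating functions. A $q$-trinomial form of \eqref{Fin1} was derived again in \cite{BU_Refined}, from a transformation of Warnaar and a doubly bounded identity proved by computer. These are the only earlier proofs known to us. The proof below assumes nothing beyond \eqref{qbin}--\eqref{pascal}, and it needs no partitions, initial values or machine computation.

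Its ingredients have a history. The substitution $q\mapsto1/q$ was applied to these polynomials in \cite[\S6]{BU} and by Uncu and Zudilin \cite[\S2]{Uncu_Zudilin}, in order to draw consequences from the identities. We use it to prove them. Generating functions in the bound $N$, with the weight $1/(q^3;q^3)_N$, appear in \cite{AAG,Bringmann_Mahlburg}, and they are used in \cite{BU_Elementary} on the way to different finite forms of Capparelli's identities. Reading polynomials off a series that satisfies a first order inhomogeneous $q$-difference equation is the finitization method of Andrews \cite[Ch.~9]{Andrews_CBMS} and Sills \cite{Sills}, and transforming a series by iterating such an equation is the method of Fine \cite{Fine}. Recently, Li and Schlosser \cite[(2.8), (2.10)]{Li_Schlosser} proved bijectively a neighbouring two-parameter identity, with a different right-hand side, whose fourfold sum is built from products much like those on the right of \eqref{Quad} below.

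Section~\ref{Sec_Right} contains the quadratic transformation and applies it to the single sums. In Section~\ref{Sec_Proof} we treat the double sums and finish the proof of Theorem~\ref{THM_Main}. Section~\ref{Sec_Outlook} relates the argument to the recurrences of \cite{AAG} and \cite{BU}.

\section{A quadratic transformation and the duals of the single sums}\label{Sec_Right}

From now on $p:=q^3$. Infinite sums are formal power series in $x$ or in $z$.

\begin{theorem}\label{THM_Quad}
For non-zero $a$ and $b$, and $w:=px^2/(ab)$, we have
\begin{equation}\label{Quad}
\sum_{l\geq0}\frac{(a,b;p^2)_l}{(x;p)_{2l+1}}\,w^l
=\sum_{k\geq0}p^{\binom k2}x^k\,\frac{(px/a,px/b;p)_k}{(x;p)_k\,(w;p^2)_{k+1}}.
\end{equation}
\end{theorem}

\begin{proof}
Let $F(x)=\sum_{l\geq0}t_l(x)$ be the left-hand side, with $t_l(x)$ its summand, and put
\[
u_l:=\frac{(a,b;p^2)_l}{(x;p)_{2l}}\,w^l,\qquad c(x):=\frac{x(1-px/a)(1-px/b)}{1-x}.
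\]
The substitution $x\mapsto px$ sends $w$ to $p^2w$. With $y=p^{2l}$, the definitions give
\[
u_l=(1-xy)\,t_l(x),\qquad u_{l+1}=\frac{w(1-ay)(1-by)}{1-pxy}\,t_l(x),
\]
and
\[
t_l(px)=\frac{y(1-x)}{1-pxy}\,t_l(x).
\]
Since $abw=px^2$, we have
\[
xy\Bigl(1-\frac{px}a\Bigr)\Bigl(1-\frac{px}b\Bigr)-w(1-ay)(1-by)=(xy-w)(1-pxy);
\]
indeed, the terms $\mp wy(a+b)$ on the left cancel, and $xy+pwxy-w-px^2y^2$ remains. Multiplying by $t_l(x)/(1-pxy)$, we get
\[
c(x)\,t_l(px)-u_{l+1}=(1-w)\,t_l(x)-u_l.
\]
We sum over $l\geq0$. The $u_l$ telescope and $u_0=1$, so
\begin{equation}\label{FE}
F(x)=\frac1{1-w}+\frac{c(x)}{1-w}\,F(px).
\end{equation}
Applying \eqref{FE} $K$ times produces the terms $k<K$ on the right of \eqref{Quad} and a remainder divisible by $x^K$. Letting $K\to\infty$ proves \eqref{Quad}.
\end{proof}

The series $(1-x)F(x)$ is a ${}_3\phi_2$ in base $p^2$, and \eqref{FE} is a contiguous relation for it. Many relations of this kind have been obtained by summation by parts, for example in \cite{Wei_Gong,Xu_Ma}, and we claim no novelty for \eqref{Quad} itself.

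Let $L_{0,N}(q)$ and $R_{0,N}(q)$ be the left- and right-hand sides of \eqref{Fin1}, and let $L_{1,N}(q)$ and $R_{1,N}(q)$ be those of \eqref{Fin2}. For $X\in\{L,R\}$ and $\varepsilon\in\{0,1\}$, define the dual generating function
\begin{equation}\label{Dual}
\widehat X_\varepsilon(z):=\sum_{N\geq0}p^{\binom{N+1}2}(qp^N)^\varepsilon\,X_{\varepsilon,N}(1/q)\,z^N.
\end{equation}
Then \eqref{Fin1} and \eqref{Fin2} hold for all $N$ if and only if $\widehat L_0=\widehat R_0$ and $\widehat L_1=\widehat R_1$. We will express all four series through
\begin{equation}\label{H}
H_k:=p^{\binom{k+1}2}z^k\,\frac{(-q^2z;q)_{3k}}{(pz^2;p)_{2k+1}}
=p^{\binom{k+1}2}z^k\,\frac{(-q^2z,-q^4z;p)_k}{(pz;p)_k\,(pz^2;p^2)_{k+1}}.
\end{equation}
The two forms agree because the factor $(-pz;p)_k$ cancels between
\begin{align*}
(-q^2z;q)_{3k}&=(-q^2z,-pz,-q^4z;p)_k,\\
(pz^2;p)_{2k+1}&=(pz,-pz;p)_k\,(pz^2;p^2)_{k+1}.
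\end{align*}

\begin{corollary}\label{COR_Right}
We have
\[
\widehat R_0(z)=\sum_{k\geq0}H_k\qquad\text{and}\qquad
\widehat R_1(z)=\sum_{k\geq0}\frac{(1+q)\,p^k}{1-p^{k+1}z}\,H_k.
\]
\end{corollary}

\begin{proof}
Put $P_{\varepsilon,l}(q):=(1+q)^\varepsilon(-q^2p^\varepsilon,-q^4p^\varepsilon;p^2)_l$. Then $P_{1,l}(q)=(-q;q^6)_{l+1}(-q^5;q^6)_l$, and so
\begin{equation}\label{R}
R_{\varepsilon,N}(q)=\sum_{\substack{j,l\geq0\\ j+2l=N}}p^{\binom j2}\qb{2l+\varepsilon+j}{j}_pP_{\varepsilon,l}(q).
\end{equation}
Reflecting each factor gives $P_{\varepsilon,l}(1/q)=p^{-2l^2}(qp^{2l})^{-\varepsilon}P_{\varepsilon,l}(q)$. Hence, by \eqref{reflect}, the effect of $q\mapsto1/q$ on \eqref{R} is to replace $p^{\binom j2}$ by $p^{-\binom j2-2lj-2l^2}(qp^N)^{-\varepsilon}$. Since
\[
\binom{N+1}2-\binom j2-2lj-2l^2=l+j,
\]
the second formula in \eqref{qbin} yields
\[
\widehat R_\varepsilon(z)=\sum_{j,l\geq0}P_{\varepsilon,l}(q)\,(pz^2)^l\qb{2l+\varepsilon+j}{j}_p(pz)^j
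=\sum_{l\geq0}\frac{P_{\varepsilon,l}(q)}{(pz;p)_{2l+1+\varepsilon}}\,(pz^2)^l.
\]
The last sum is $\bigl(\frac{1+q}{1-pz}\bigr)^\varepsilon$ times the left-hand side of \eqref{Quad} at
\[
(a,b,x)=(-q^2p^\varepsilon,\,-q^4p^\varepsilon,\,p^{1+\varepsilon}z).
\]
For both values of $\varepsilon$ we have $w=pz^2$, $px/a=-q^4z$ and $px/b=-q^2z$. Therefore Theorem~\ref{THM_Quad} gives
\[
\widehat R_\varepsilon(z)=(1+q)^\varepsilon\sum_{k\geq0}p^{\binom{k+1}2+\varepsilon k}z^k\,\frac{(-q^2z,-q^4z;p)_k}{(pz;p)_{k+\varepsilon}\,(pz^2;p^2)_{k+1}},
\]
and the second form in \eqref{H} finishes the proof.
\end{proof}

\section{Proof of Theorem~\ref{THM_Main} and its limiting case}\label{Sec_Proof}

In each double sum of Theorem~\ref{THM_Main}, the first $q$-binomial coefficient vanishes if $k<0$. So each sum runs over the triples $k,m,n\geq0$ with $k+m+2n=N$, and summing over $N$ makes $k$, $m$ and $n$ independent.

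\begin{proof}[Proof of \eqref{Fin1}]
By \eqref{reflect}, the effect of $q\mapsto1/q$ on the left-hand side of \eqref{Fin1} is to replace $q^{Q(m,n)}$ by $q^{-E}$, where
\[
E:=Q(m,n)+m(3k-m)+6kn.
\]
Put $s=m+2n$. By \eqref{Q} we have $E=3ks+(3s^2-m^2)/2$, while $\binom{N+1}2=\binom{k+1}2+ks+\binom{s+1}2$. Thus
\begin{equation}\label{Exp}
3\binom{N+1}2-E=3\binom{k+1}2+\binom m2+2m+3n.
\end{equation}
The sums over $m$ and $n$ now separate, and \eqref{qbin} evaluates both:
\begin{align*}
\widehat L_0(z)&=\sum_{k\geq0}p^{\binom{k+1}2}z^k\sum_{m\geq0}q^{\binom m2}\qb{3k}{m}_q(q^2z)^m\sum_{n\geq0}\qb{2k+n}{n}_p(pz^2)^n\\
&=\sum_{k\geq0}H_k.
\end{align*}
By Corollary~\ref{COR_Right}, this is $\widehat R_0(z)$.
\end{proof}

\begin{proof}[Proof of \eqref{Fin2}]
By \eqref{reflect}, the effect of $q\mapsto1/q$ on the two double sums is to replace their powers of $q$ by $q^{-E-3m-6n}$ and $q^{-E-3m-6n-1}$, respectively. The extra weight $qp^N$ in \eqref{Dual} turns these into $qp^kq^{-E}$ and $p^kq^{-E}$. Using \eqref{Exp} and \eqref{qbin} as before, we obtain
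\[
\widehat L_1(z)=\sum_{k\geq0}p^{\binom{k+1}2+k}z^k\left(q\,\frac{(-q^2z;q)_{3k+2}}{(pz^2;p)_{2k+2}}+\frac{(-q^2z;q)_{3k}}{(pz^2;p)_{2k+1}}\right).
\]
With $v=p^{k+1}z$, the $k$-th term is $p^kH_k$ times
\[
\frac{(q+v)(1+v)}{1-v^2}+1=\frac{1+q}{1-v}.
\]
By Corollary~\ref{COR_Right}, $\widehat L_1(z)=\widehat R_1(z)$.
\end{proof}

\begin{proof}[Proof of \eqref{Fin3}]
It suffices to show that \eqref{Fin2} and \eqref{Fin3} have equal left-hand sides. Apply \eqref{pascal} to $\qb{2k+n+2}{n}_p$. This shows that the first sum of \eqref{Fin3} minus the first sum of \eqref{Fin2} is
\begin{equation}\label{DiffA}
\sum_{m,n\geq0}q^{Q(m,n)+m}\qb{3k+2}{m}_q\qb{2k+n+1}{n-1}_p.
\end{equation}
Next apply \eqref{pascal} to $\qb{3k}{m}_q$. This shows that the second sum of \eqref{Fin2} minus the second sum of \eqref{Fin3} is
\begin{equation}\label{DiffB}
\sum_{m,n\geq0}q^{Q(m,n)+3m+6n+1}\qb{3k-1}{m-1}_q\qb{2k+n}{n}_p+\chi(N)\,q^{Q(0,N/2)+3N+1}.
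\end{equation}
The last term comes from the Kronecker deltas, at $k=m=0$ and $n=N/2$, and it is exactly the extra term in \eqref{Fin3}.

It remains to match the double sums in \eqref{DiffA} and \eqref{DiffB}. The former may be restricted to $n\geq1$ and the latter to $k,m\geq1$. The map
\[
(k,m,n)\mapsto(k+1,m+1,n-1)
\]
preserves $k+m+2n$ and is a bijection between these two ranges. Corresponding terms have the same $q$-binomial coefficients. They also have the same power of $q$, because \eqref{Q} gives
\[
Q(m+1,n-1)+3(m+1)+6(n-1)+1=Q(m,n)+m.\qedhere
\]
\end{proof}

This completes the proof of Theorem~\ref{THM_Main}.

For completeness we recall, following \cite{BU}, how Capparelli's identities result. Let $N\to\infty$ through integers of one parity. Coefficientwise in $q$, the left-hand sides of \eqref{Fin1}--\eqref{Fin3} tend to those of \eqref{Cap1}--\eqref{Cap3}. By \eqref{R}, the right-hand sides tend to $(-q^2,-q^4;q^6)_\infty$ or $(-q,-q^5;q^6)_\infty$, multiplied by
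\[
\sum_{\substack{j\geq0\\ j\equiv N\ (\mathrm{mod}\ 2)}}\frac{p^{\binom j2}}{(p;p)_j}=\frac{(-1;p)_\infty+(-1)^N(1;p)_\infty}2=(-p;p)_\infty.
\]
Here we used the first formula in \eqref{qbin}, in base $p$, with $M\to\infty$ and $t=\pm1$.

\section{Outlook}\label{Sec_Outlook}

The recurrences behind the earlier proofs can be read off \eqref{FE}. Take $(a,b,x)=(-q^2,-q^4,pz)$ and clear denominators:
\begin{equation}\label{FE0}
(1-pz)(1-pz^2)\,\widehat R_0(z)=1-pz+pz(1+q^2z)(1+q^4z)\,\widehat R_0(pz).
\end{equation}
Comparing coefficients of $z^N$ and undoing the reflection gives, for $N\geq3$,
\begin{align*}
R_{0,N}&=(1+q^{3N-3})R_{0,N-1}+(q^{3N-4}+q^{3N-2}+q^{6N-6})R_{0,N-2}\\
&\qquad+q^{6N-9}(1-q^{3N-6})R_{0,N-3}.
\end{align*}
This is the third order recurrence for bounded Capparelli partitions from \cite{Andrews_Capparelli,AAG}, so \eqref{FE} should be regarded as a generating function form of that recurrence. If \eqref{FE0} is first multiplied by $1+pz$, the same steps give the fourth order recurrence that \cite{BU} obtains by computer for the double sum in \eqref{Fin1}. The extra order is therefore due to the factor $(-pz;p)_k$ that cancels in \eqref{H}.

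It would be interesting to have an equally short proof of the doubly bounded identity of \cite{BU_Refined}, which we have not considered here.

\end{document}
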